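\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amstext,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tP}{\tilde{P}}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Internal aggregation of random walks attracted to stable laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the scaling limit of internal diffusion limited aggregation on $\Zd$ for random walks attracted, without centring, to a strictly stable law of index $\alpha\in(0,2]$. The cluster has a completely filled core and a porous halo, both determined by an obstacle problem. We compute them for rotationally invariant limits and on the line. In particular we prove that the rescaled inner radius converges, which was left open by da Costa, Thacker and Wade. For symmetric unimodal walks on $\Z$ we also characterize linear growth of the core, with no assumption of regular variation.
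\end{abstract}

\section{Introduction}

Let $S=(S_n,n\ge0)$ be a random walk on $\Zd$ starting from the origin. Put $A_0=\emptyset$. Given $A_{m-1}$, run an independent copy of $S$ until it first visits a site outside $A_{m-1}$, and add this site to obtain $A_m$. The sequence $(A_m)$ is called {\em internal diffusion limited aggregation}. It was introduced by Meakin and Deutch \cite{MD} and by Diaconis and Fulton \cite{DF}. The cluster $A_m$ has $m$ points, and its {\em inner radius} is
$$r_m=\min\{|z|:\ z\in\Zd\setminus A_m\}.$$

The model is well understood for diffusive walks. Lawler, Bramson and Griffeath \cite{LBG} proved that the simple random walk builds a ball, and the fluctuations around this ball were estimated in \cite{AG,JLS}. Blach\`ere \cite{Bl} treated centred walks with unbounded steps under moment assumptions. The connection with free boundary problems was developed by Gravner and Quastel \cite{GQ} and by Levine and Peres \cite{LP}.

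Much less is known when the variance is infinite. In this case a positive fraction of the particles may settle far from the filled region, so the radius cannot be found by comparing volumes. The closest work is that of da Costa, Thacker and Wade \cite{CTW}, who consider $d=1$. They show that $r_m/m\to1/2$ for centred walks with finite variance, and that
\begin{equation}\label{known}
0<\liminf_{m\to\infty} \frac{r_m}m\le\limsup_{m\to\infty} \frac{r_m}m<\frac12
\end{equation}
for walks attracted to a symmetric stable law of index $1<\alpha<2$. For a deterministic relative of the model, the divisible sandpile with a truncated stable kernel, Fr\'ometa and Jara \cite{FJ} obtained a scaling limit described by an obstacle problem.

The bounds (\ref{known}) leave open whether $r_m/m$ converges, and to what limit. To the best of our knowledge no shape theorem is known for $\alpha<2$ in any dimension.

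We approach this problem with a kernel resembling the {\em regularized Poisson kernel} in the paper of Grzywny and Ryznar \cite{GR} on geometric stable processes. The exit density of $(-t,t)$ blows up at the boundary, but its integral with respect to $t$ is bounded. In \cite{GR}, following \cite{BSS}, this yields the Harnack inequality. We sum the Poisson kernels of the random sets $A_k$. The resulting kernel is close to the indicator of the cluster, and it satisfies an exact linear equation. In the continuum the same construction produces explicit solutions. In the last section we use, from \cite{GR}, the estimate of occupation times by the renewal function of the ladder height process, which requires no scaling.

Our main result, Theorem \ref{main}, is an almost sure scaling limit in every dimension, for every walk such that $S_n/a_n$ has a genuinely $d$-dimensional limit law. Neither symmetry nor pointwise bounds on the step distribution are assumed. If the limit is the rotationally invariant $\alpha$-stable law, then (Theorem \ref{ball})
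\begin{equation}\label{radius}
\lim_{m\to\infty}\frac{r_m^d}{m}=\frac{\Gamma(\frac{d+\alpha}2)}{\pi^{d/2}\,\Gamma(\frac\alpha2)}\quad\text{a.s.},
\end{equation}
and outside the filled ball the density of the cluster is an incomplete beta function. For $d=1$ this identifies the limit in (\ref{known}) and extends it to $\alpha\le1$. For example, $r_m/m\to1/\pi$ in the Cauchy case. In the plane the filled disc contains the fraction $\alpha/2$ of all particles. Theorem \ref{interval} gives the corresponding formulas for skewed limits on the line. In the last section we drop regular variation and determine all symmetric unimodal walks on $\Z$ for which $r_m$ grows linearly, and all for which $r_m/m\to1/2$. We do not treat fluctuations, or walks which need centring.

\section{Preliminaries}

The letter $c$ stands for positive constants which may depend on the walk and may differ between occurrences. We write $p_n(z)=P(S_n=z)$ and $p=p_1$, and we assume that the support of $p$ generates the group $\Zd$. Replacing $p$ by $(\delta_0+p)/2$ affects neither the law of $(A_m)$ nor the hypotheses of our theorems, apart from a constant factor in the norming sequence. Therefore we assume that $p(0)\ge1/2$.

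For a finite set $A\subset\Zd$ let $\tau_A=\min\{n\ge0:S_n\notin A\}$. This time has finite mean. The {\em Green function} and the {\em Poisson kernel} of $A$ are
$$G_A(x,y)=\sum_{n\ge0}P^x(S_n=y,\ n<\tau_A),\qquad P_A(x,y)=P^x(S_{\tau_A}=y).$$
We have
\begin{equation}\label{GP}
G_A(0,\cdot)+P_A(0,\cdot)=\delta_0+p*G_A(0,\cdot),
\end{equation}
since at $y$ both sides equal $\sum_{n\ge0}P(S_n=y,\ n\le\tau_A)$.

In Sections 4 and 5 we work under the following assumption.

\medskip
\noindent{\bf (S)} {\em There are $a_n>0$ such that $S_n/a_n$ converges in law to a random vector $Y_1$ which is not concentrated on an affine hyperplane.}
\medskip

We recall its standard consequences (see \cite{Fe,Rv,Sa}). The vector $Y_1$ is strictly stable with some index $\alpha\in(0,2]$, and $a_n$ is regularly varying with index $1/\alpha$. Let $(Y_t)$ be the corresponding L\'evy process, with generator $\mathcal L$, L\'evy measure $\nu$ and $Ee^{i\xi\cdot Y_t}=e^{-t\Psi(\xi)}$. Then $\re\Psi(\xi)>0$ for $\xi\ne0$, and $\nu(sB)=s^{-\alpha}\nu(B)$. The density $q_t(x)=t^{-d/\alpha}q_1(t^{-1/\alpha}x)$ of $Y_t$ belongs to $C_0(\Rd)$. We put
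$$U_t(x)=\int_0^tq_s(x)\,ds\in[0,\infty].$$
The function $U_t$ is lower semicontinuous and has integral $t$. Since the walk is aperiodic, the local limit theorem \cite{Rv} states that
\begin{equation}\label{LLT}
\lim_{n\to\infty}\sup_{z\in\Zd}|a_n^dp_n(z)-q_1(z/a_n)|=0.
\end{equation}

The space and time scales of $A_m$ are
$$R=R_m=m^{1/d},\qquad T=T_m=\min\{n\ge1:a_n\ge R\}.$$
The sequence $T_m$ is regularly varying with index $\alpha/d$, and $a_{\lfloor tT\rfloor}/R\to t^{1/\alpha}$. Hence (\ref{LLT}) gives
\begin{equation}\label{LLT2}
\lim_{m\to\infty}\sup_{z\in\Zd}|m\,p_{\lfloor tT\rfloor}(z)-q_t(z/R)|=0,\qquad t>0.
\end{equation}

\begin{lem}\label{time}
Assume {\rm (S)} and let $g_T=\sum_{j<T}p_j$. For all large $m$ we have $\|g_T\|_\infty\le cT^{2/3}$, and $E^0\tau_A\le cT$ for every set $A$ with at most $m$ points.
\end{lem}
\begin{proof}
By (\ref{LLT}), $\|p_j\|_\infty\le ca_j^{-d}\le cj^{-1/3}$ for $j\ge1$, which gives the first bound. Fix $t$ with $\|q_t\|_\infty<1/2$. By (\ref{LLT2}), for large $m$ we have $P^x(S_{\lfloor tT\rfloor}\in A)\le1/2$ for all $x$. The Markov property yields $E^0\tau_A\le2tT$.
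\end{proof}

\section{Properties of the regularized Poisson kernel}

In this section the walk is arbitrary. We sum the Green functions and the Poisson kernels along the growing cluster:
$$u_m(z)=\sum_{k=0}^{m-1}G_{A_k}(0,z),\qquad \tP_m(z)=\sum_{k=0}^{m-1}P_{A_k}(0,z).$$
Both functions are random. The kernel $\tP_m$ has total mass $m$ and is our counterpart of the kernel $\tP$ of \cite[Section 5]{GR}. The function $u_m$ replaces the odometer of \cite{LP}.

\begin{lem}\label{basic}
The function $u_m$ is non-negative and vanishes outside $A_m$, the ratio $u_m(z)/m$ is non-decreasing in $m$, and
\begin{equation}\label{equation}
u_m-p*u_m=m\delta_0-\tP_m.
\end{equation}
\end{lem}
\begin{proof}
The functions $G_{A_k}(0,\cdot)$ vanish outside $A_k$ and increase with $k$. Summing (\ref{GP}) we get (\ref{equation}).
\end{proof}

Thus, to show that a site $z$ is occupied it suffices to show that $u_m(z)>0$. For a bounded function $f$ we write
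$$A_m(f)=\sum_{z\in A_m}f(z),\qquad \tP_m(f)=\sum_{z\in\Zd}f(z)\tP_m(z).$$
These sums are compared by the usual exponential martingale. Related martingales are used in \cite{JLS}.

\begin{lem}\label{conc}
Let $f\ge0$ be a bounded, non-zero, deterministic function. For $0<\eps\le1/2$ and $\lambda>0$,
$$P\left(|A_m(f)-\tP_m(f)|>\eps\tP_m(f)+\lambda\right)\le2\exp\left(-\eps\lambda/\|f\|_\infty\right).$$
\end{lem}
\begin{proof}
We may assume that $\|f\|_\infty=1$. Let $\zeta_k$ be the site added to $A_k$. Given $A_0,\dots,A_k$, it has the law $P_{A_k}(0,\cdot)$. Since $e^{sx}\le1+(e^s-1)x$ for $x\in[0,1]$ and real $s$,
$$E\left[e^{sf(\zeta_k)}\mid A_0,\dots,A_k\right]\le\exp\Big((e^s-1)\sum_zf(z)P_{A_k}(0,z)\Big).$$
Therefore $E\exp(sA_m(f)-(e^s-1)\tP_m(f))\le1$. Taking $s=\pm\eps$ and using $e^s-1\le s+s^2$ we obtain
$$E\exp\left(\pm\eps\big(A_m(f)-\tP_m(f)\big)-\eps^2\tP_m(f)\right)\le1.$$
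Markov's inequality completes the proof.
\end{proof}

\section{Scaling limit of the cluster}

In this section we assume (S). Let $\hat f(\xi)=\int e^{i\xi\cdot x}f(x)dx$. We say that a pair of integrable functions $(v,\varrho)$ on $\Rd$ solves the {\em obstacle problem} if
\begin{equation}\label{obstacle}
v\ge0,\quad 0\le\varrho\le1,\quad v(1-\varrho)=0\quad\text{a.e.},\qquad\text{and}\qquad\Psi\hat v=1-\hat\varrho.
\end{equation}
Taking $\xi=0$ we see that $\int\varrho=1$. By Fourier inversion,
\begin{equation}\label{weak}
\int v\,\mathcal L\varphi=\int\varrho\,\varphi-\varphi(0),\qquad\varphi\in C_c^\infty(\Rd).
\end{equation}
We start with two elementary facts about this problem. The existence of a solution will follow from the proof of Theorem \ref{main}.

\begin{lem}\label{version}
Let $(v,\varrho)$ solve (\ref{obstacle}). After a modification on a null set, $v(x)=\lim_{s\to0}q_s*v(x)\in[0,\infty]$ for every $x$. This version is lower semicontinuous and satisfies
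\begin{equation}\label{mild}
v(x)=q_t*v(x)+U_t(x)-U_t*\varrho(x),\qquad x\in\Rd,\ t>0.
\end{equation}
If $q_1(0)>0$, then $v(0)>0$.
\end{lem}
\begin{proof}
Multiplying the last equation of (\ref{obstacle}) by $\hat U_t=(1-e^{-t\Psi})/\Psi$ we get (\ref{mild}) almost everywhere. The functions $q_t*v$ and $U_t*\varrho$ are bounded and continuous. Moreover $q_s*U_t=\int_s^{s+t}q_r\,dr\to U_t$ pointwise as $s\to0$. Hence $q_s*v$ converges everywhere to the right side of (\ref{mild}), which is lower semicontinuous. Finally,
$$v(0)\ge U_t(0)-t\ge t\,(t^{-d/\alpha}q_1(0)-1),$$
and this is positive for small $t$ if $q_1(0)>0$.
\end{proof}

We always use this version of $v$, and we call the open set $D=\{v>0\}$ the {\em core}.

\begin{lem}\label{unique}
The problem (\ref{obstacle}) has at most one solution.
\end{lem}
\begin{proof}
Let $(v,\varrho)$ and $(v',\varrho')$ be solutions and put $w=v-v'$. By (\ref{mild}), $w$ is essentially bounded. Thus $w$ and $\varrho-\varrho'$ belong to $L^2$, and Plancherel's theorem gives
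$$-\frac1{(2\pi)^d}\int\re\Psi\,|\hat w|^2=\int w(\varrho-\varrho')=\int v(1-\varrho')+\int v'(1-\varrho)\ge0.$$
Hence $w=0$, and then $\varrho=\varrho'$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Assume {\rm (S)}. The problem (\ref{obstacle}) has a unique solution $(v,\varrho)$, and almost surely the following statements hold.

A) For every bounded continuous function $\varphi$,
$$\lim_{m\to\infty}\frac1m\sum_{z\in A_m}\varphi(m^{-1/d}z)=\int\varphi(x)\varrho(x)\,dx.$$

B) For every compact set $Q\subset D$ and all large $m$,
$$(m^{1/d}Q)\cap\Zd\subset A_m.$$
\end{thm}
\begin{proof}
Consider the measures
$$\mu_m=\frac1{mT}\sum_zu_m(z)\delta_{z/R},\qquad\chi_m=\frac1m\sum_{z\in A_m}\delta_{z/R},\qquad\tilde\chi_m=\frac1m\sum_z\tP_m(z)\delta_{z/R}.$$
The last two are probability measures. The masses of $\mu_m$ are bounded by Lemma \ref{time}, since $\sum_zu_m(z)=\sum_{k<m}E^0\tau_{A_k}$. Convolving (\ref{equation}) with $g_T$ we obtain
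\begin{equation}\label{iterated}
u_m=p_T*u_m+m\,g_T-g_T*\tP_m.
\end{equation}
We divide the argument into four steps.

{\em Step 1: the exceptional event.}
We claim that almost surely
\begin{equation}\label{good1}
\int\varphi\,d\chi_m-\int\varphi\,d\tilde\chi_m\to0\quad\text{for all }\varphi\in C_0(\Rd),
\end{equation}
and
\begin{equation}\label{good2}
\max_{|z|\le m^2}\frac1T\left|g_T*\tP_m(z)-g_T*\ind_{A_m}(z)\right|\to0.
\end{equation}
It is enough to check (\ref{good1}) for a countable family of non-negative functions $\varphi$. For each of them we apply Lemma \ref{conc} with $f=\varphi(\cdot/R)$ and $\lambda=\eps m$, and then the Borel--Cantelli lemma. For (\ref{good2}) we take $f=g_T(z-\cdot)$ and $\lambda=\eps T$. Since $A_m(f)\le T$, the inequality $|A_m(f)-\tP_m(f)|\le\eps\tP_m(f)+\eps T$ implies $\tP_m(f)\le3T$, so its left side is at most $4\eps T$. By Lemma \ref{time}, the probability that it fails for some $|z|\le m^2$ is at most $cm^{2d}\exp(-c\eps^2T^{1/3})$. This is summable for every $\eps$, which proves the claim.

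We fix a realization satisfying (\ref{good1}) and (\ref{good2}). Every subsequence of the integers has a further subsequence along which $\mu_m$ and $\chi_m$ converge vaguely. Let $\mu$ be the limit of $\mu_m$. Since $\chi_m\le R^{-d}\sum_{z\in\Zd}\delta_{z/R}$, the limit of $\chi_m$ has a density $0\le\varrho\le1$. By (\ref{good1}), $\tilde\chi_m$ has the same limit. In Steps 2 and 3 we work along such a subsequence.

{\em Step 2: the equation.}
Let $\pi_m$ be the law of $S_T/R$, and let $\eta_m$ be the average over $t\in(0,1)$ of the laws of $S_{\lfloor tT\rfloor}/R$. They converge weakly to $q_1(x)dx$ and $U_1(x)dx$. Formula (\ref{iterated}) reads
$$\mu_m=\pi_m*\mu_m+\eta_m-\eta_m*\tilde\chi_m.$$
For $\varphi\in C_0(\Rd)$ the functions $\int\varphi(\cdot+y)\pi_m(dy)$ and $\int\varphi(\cdot+y)\eta_m(dy)$ converge uniformly to elements of $C_0(\Rd)$. As all masses are bounded, we may pass to the limit. We find that $\mu$ has the lower semicontinuous density
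$$v=q_1*\mu+U_1-U_1*\varrho.$$
Taking Fourier transforms and dividing by $\hat U_1(\xi)\ne0$ we get $\Psi\hat v=1-\hat\varrho$.

{\em Step 3: the occupied sites.}
Let $z_m\in\Zd$ and $z_m/R\to x$. By (\ref{iterated}) and (\ref{good2}),
\begin{align*}
\frac{u_m(z_m)}T={}&\int m\,p_T(z_m-Ry)\,\mu_m(dy)+\int_0^1m\,p_{\lfloor tT\rfloor}(z_m)\,dt\\
&-\int_0^1\left(\int m\,p_{\lfloor tT\rfloor}(z_m-Ry)\,\chi_m(dy)\right)dt+o(1).
\end{align*}
We apply (\ref{LLT2}) to each term. The first one tends to $q_1*\mu(x)$. By Fatou's lemma, the lower limit of the second one is at least $U_1(x)$. In the third term the inner integral tends to $q_t*\varrho(x)$ for every $t>0$. It equals $p_{\lfloor tT\rfloor}*\ind_{A_m}(z_m)\le1$, so the double integral tends to $U_1*\varrho(x)$. Consequently
\begin{equation}\label{liminf}
\liminf\frac{u_m(z_m)}T\ge v(x).
\end{equation}

Let $Q\subset\{v>0\}$ be compact. Suppose that there are vacant sites $z_m\in RQ$ for infinitely many $m$. We may assume that $z_m/R\to x\in Q$. Then $u_m(z_m)=0$ by Lemma \ref{basic}, contrary to (\ref{liminf}). Hence $RQ\cap\Zd\subset A_m$ for all large $m$ in the subsequence. It follows that $\int\varphi\,d\chi_m\to\int\varphi$ for continuous $\varphi$ with compact support in the open set $\{v>0\}$. That is, $\varrho=1$ a.e. on this set.

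{\em Step 4: conclusion.}
We have shown that $(v,\varrho)$ solves (\ref{obstacle}), and by (\ref{mild}) $v$ is the version of Lemma \ref{version}. By Lemma \ref{unique} the pair depends neither on the subsequence nor on the realization. Therefore B) holds, and along the full sequence
\begin{equation}\label{odometer}
\mu_m\to v(x)dx,\qquad\chi_m\to\varrho(x)dx\qquad\text{vaguely}.
\end{equation}
Since $\int\varrho=1$, the second convergence is weak, which is A).
\end{proof}

The next result is a converse to part B). It shows that the cluster is porous everywhere outside the closure of the core.

\begin{prop}\label{holes}
For every $s>1$ we have $D\subset sD$, and $\varrho\le s^{-d}$ a.e. outside $s\overline D$. In particular $\varrho<1$ a.e. outside $\overline D$. Almost surely, for every ball $B$ disjoint from $\overline D$, the proportion of vacant sites in $m^{1/d}B$ has a positive limit.
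\end{prop}
\begin{proof}
Let $m'=\lfloor s^dm\rfloor$. Then $R_{m'}/R_m\to s$ and $T_{m'}/T_m\to s^\alpha$, while $u_{m'}\ge(m'/m)u_m$ by Lemma \ref{basic}. Thus (\ref{odometer}) gives
\begin{equation}\label{star}
s^\alpha v(x/s)\ge s^dv(x)
\end{equation}
for a.e. $x$. Convolving with $q_t$, using its scaling and letting $t\to0$, we get (\ref{star}) for all $x$. Hence $D\subset sD$.

If $\varphi\in C_c^\infty(\Rd)$ has support disjoint from $\overline D\cup\{0\}$, then $\mathcal L\varphi(x)=\int\varphi(x+y)\nu(dy)$ for $x\in D$. So (\ref{weak}) shows that $\varrho=\nu*v$ a.e. outside $\overline D$. If $x\notin s\overline D$, then both $x$ and $x/s$ lie outside $\overline D$. By (\ref{star}) and the homogeneity of $\nu$, for a.e. such $x$,
$$s^d\varrho(x)\le s^\alpha\int v\left(\frac{x-y}s\right)\nu(dy)=\nu*v(x/s)=\varrho(x/s)\le1.$$
Every point outside $\overline D$ lies outside $s\overline D$ for some rational $s>1$, so $\varrho<1$ a.e. outside $\overline D$. The last assertion follows from part A) of Theorem \ref{main}.
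\end{proof}

\begin{rem}
The core need not be bounded. Let $Y$ have independent symmetric $\alpha$-stable coordinates, $\alpha<2$. For $x\ne0$ on a coordinate axis, $q_s(x)$ is of order $s^{1-(d-1)/\alpha}$ as $s\to0$. If $d\ge1+2\alpha$, then $U_1(x)=\infty$, and by (\ref{mild}) the set $D$ contains all the axes.
\end{rem}

\section{The core in the case of a ball and an interval}

We still assume (S). To solve (\ref{obstacle}) we look for a set whose regularized Poisson kernel is constant on that set.

\begin{lem}\label{average}
Let $B$ be a bounded open convex set containing $0$. Let $\omega_s$ be the law of $Y$, started at $0$, at its first exit from $s^{1/d}B$. Suppose that the measure $\int_0^1\omega_s\,ds$ has a density which is at most $1$ and equals $1$ a.e. on $B$. Then this density is $\varrho$, and $D\subset B\subset\overline D$.
\end{lem}
\begin{proof}
Let $\gamma_s$ be the expected occupation measure of $Y$ up to the exit time from $s^{1/d}B$. For $s\le1$ these measures are absolutely continuous, carried by $B$, and have bounded masses. Dynkin's formula for $e^{i\xi\cdot x}$ gives $\Psi\hat\gamma_s=1-\hat\omega_s$. Hence the densities of $\int_0^1\gamma_s\,ds$ and $\int_0^1\omega_s\,ds$ solve (\ref{obstacle}), and by uniqueness they are $v$ and $\varrho$. The open set $D\setminus\overline B$ is null, hence empty, so $D\subset B$. By Proposition \ref{holes} the open set $B\setminus\overline D$ is also null.
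\end{proof}

\begin{thm}\label{ball}
Assume {\rm (S)} with $Y_1$ rotationally invariant (symmetric if $d=1$), and let
$$r_*=\left(\frac{\Gamma(\frac{d+\alpha}2)}{\pi^{d/2}\,\Gamma(\frac\alpha2)}\right)^{1/d}.$$
Then $D=B(0,r_*)$ and $m^{-1/d}r_m\to r_*$ almost surely. For $0<\alpha<2$,
\begin{equation}\label{beta}
\varrho(x)=\frac{\Gamma(1+\frac d2)}{\Gamma(\frac{d+\alpha}2)\Gamma(1-\frac\alpha2)}\int_0^{1\wedge(r_*/|x|)^2}w^{\frac{d+\alpha}2-1}(1-w)^{-\frac\alpha2}\,dw,
\end{equation}
and for $\alpha=2$ we have $\varrho=\ind_D$.
\end{thm}
\begin{proof}
Let $B=B(0,r_*)$. If $\alpha<2$, the exit law of $B(0,t)$ has the density (see \cite{BGR61})
$$C_{d,\alpha}\frac{t^\alpha}{(|x|^2-t^2)^{\alpha/2}|x|^d},\quad|x|>t,\qquad C_{d,\alpha}=\frac{\Gamma(\frac d2)\sin\frac{\pi\alpha}2}{\pi^{1+d/2}}.$$
We substitute $s=(t/r_*)^d$ and then $t=|x|\sqrt w$. The density of $\int_0^1\omega_s\,ds$ is
$$\frac{d\,C_{d,\alpha}}{r_*^d}\int_0^{r_*\wedge|x|}\frac{t^{d+\alpha-1}\,dt}{(|x|^2-t^2)^{\alpha/2}|x|^d}=\frac{d\,C_{d,\alpha}}{2r_*^d}\int_0^{1\wedge(r_*/|x|)^2}w^{\frac{d+\alpha}2-1}(1-w)^{-\frac\alpha2}\,dw.$$
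By the reflection formula for $\Gamma$ this is the right side of (\ref{beta}), which equals $1$ on $B$ and is at most $1$ elsewhere. If $\alpha=2$, then $|B|=1$ and $\omega_s$ is uniform on the boundary of $s^{1/d}B$, so the density is $\ind_B$.

In both cases Lemma \ref{average} applies. The set $D$ is rotationally invariant by uniqueness, it contains $0$ by Lemma \ref{version}, and $D\subset sD$ for $s>1$. Thus it is a ball, and $D=B$. Theorem \ref{main} gives $\liminf m^{-1/d}r_m\ge r_*$, and Proposition \ref{holes} gives $\limsup m^{-1/d}r_m\le r_*$.
\end{proof}

\begin{rem}
The asymptotic fraction of particles lying in the filled ball is
$$|D|=\frac{\Gamma(\frac{d+\alpha}2)}{\Gamma(\frac\alpha2)\Gamma(1+\frac d2)}.$$
It increases from $0$ to $1$ as $\alpha$ runs through $(0,2]$. It does not depend on the norming sequence $a_n$.
\end{rem}

We turn to skewed limits on the line. Let $\theta=P(Y_1>0)$ and $\theta'=1-\theta$. Assume that $0<\theta<1$, which means that $Y$ is not monotone. Then $q_1(0)>0$ and $\alpha\theta,\alpha\theta'\le1$. If $\alpha\theta<1$, then on $[b,\infty)$ the exit law of $(-a,b)$ has the density
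\begin{equation}\label{rogozin}
\frac{\sin\pi\alpha\theta}\pi\left(\frac b{x-b}\right)^{\alpha\theta}\left(\frac a{x+a}\right)^{\alpha\theta'}\frac1x,\qquad x>b,
\end{equation}
see \cite{Ro}, and \cite{Po} for one-sided jumps. If $\alpha\theta=1$, there are no positive jumps, and this part of the exit law is an atom at $b$ of mass $(a/(a+b))^{\alpha-1}$. The two ends of the filled interval are described by
$$r_m^\pm=\min\{z\in\Z:\ z\ge0,\ \pm z\notin A_m\}.$$

\begin{thm}\label{interval}
Assume {\rm (S)} with $d=1$ and $0<\theta<1$. Put
$$\ell=\frac{\Gamma(\alpha)}{\Gamma(\alpha\theta)\Gamma(\alpha\theta')}\,\theta^{\alpha\theta-1}(\theta')^{\alpha\theta'-1},\qquad a=\theta'\ell,\qquad b=\theta\ell.$$
Then $D=(-a,b)$, and almost surely $r_m^+/m\to b$ and $r_m^-/m\to a$. For $x>b$,
\begin{equation}\label{skew}
\varrho(x)=\frac{\sin\pi\alpha\theta}\pi\int_x^\infty\left(\frac b{w-b}\right)^{\alpha\theta}\left(\frac a{w+a}\right)^{\alpha\theta'}\frac{dw}{w^2}.
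\end{equation}
For $x<-a$ the same formula holds with $|x|$ in place of $x$ and with $(b,\theta)$ and $(a,\theta')$ interchanged.
\end{thm}
\begin{proof}
We verify the assumption of Lemma \ref{average} for $B=(-a,b)$. By reflection it suffices to consider the positive half-line.

{\em Case 1:} $\alpha\theta=1$.

The measure $\omega_s$ has an atom of mass $(\theta')^{\alpha-1}$ at $sb$. Thus the averaged density is $(\theta')^{\alpha-1}/b$ on $(0,b)$ and zero on $(b,\infty)$. Here $\ell=(\alpha-1)(\theta')^{\alpha-2}$, so $b=(\theta')^{\alpha-1}$, as required.

{\em Case 2:} $\alpha\theta<1$.

We apply (\ref{rogozin}) to $(-sa,sb)$ and substitute $w=x/s$. The averaged density at $x>0$ is the right side of (\ref{skew}) with the lower limit $x\vee b$. It is non-increasing and constant on $(0,b)$, and it remains to compute the constant. Let $\phi(w)=(w-b)^{-\alpha\theta}(w+a)^{-\alpha\theta'}$. Since $a\theta=b\theta'$,
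$$\frac d{dw}\,\frac{(w-b)(w+a)\phi(w)}w=\left(1-\alpha+\frac{ab}{w^2}\right)\phi(w).$$
Keep $a,b,\theta$ fixed and regard $\alpha$ as a variable. For $1<\alpha<1/\theta$ the boundary terms vanish, so
$$ab\int_b^\infty\phi(w)\frac{dw}{w^2}=(\alpha-1)\int_b^\infty\phi(w)\,dw=(a+b)^{1-\alpha}\,\frac{\Gamma(1-\alpha\theta)\Gamma(\alpha)}{\Gamma(\alpha\theta')}.$$
The first and the last expressions are analytic in $\alpha\in(0,1/\theta)$, hence they agree on this whole interval. The constant therefore equals
$$a^{\alpha\theta'-1}b^{\alpha\theta-1}\ell^{1-\alpha}\frac{\Gamma(\alpha)}{\Gamma(\alpha\theta)\Gamma(\alpha\theta')}=1.$$

By Lemma \ref{version} and Proposition \ref{holes}, $D$ is an open interval containing $0$. Lemma \ref{average} now gives $D=B$. The limits of $r_m^\pm/m$ follow from Theorem \ref{main} and Proposition \ref{holes}.
\end{proof}

\section{Growth of the core without regular variation}

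In this section $d=1$ and the walk is symmetric. We do not assume (S), and $R$ denotes an arbitrary positive number. For $x>0$ let
$$K(x)=x^{-2}E[S_1^2;\,|S_1|\le x],\qquad L(x)=P(|S_1|>x),\qquad h=K+L.$$
The function $h(x)=E[1\wedge S_1^2/x^2]$ is locally absolutely continuous, with $h'(x)=-2K(x)/x$ a.e., and $N^{-2}h(x)\le h(Nx)\le h(x)$ for $N\ge1$. Let $I_R=(-R,R)\cap\Z$. By Pruitt's estimate \cite{Pr} there is an absolute constant $C_1$ such that
\begin{equation}\label{pruitt}
E^0\tau_{I_R}\ge\frac1{C_1h(R)},\qquad E^z\tau_{I_R}\le\frac{C_1}{h(R)},\quad z\in I_R.
\end{equation}

The next lemma takes the place of the local limit theorem. Its proof is the ladder height argument of \cite[Section 3]{GR}.

\begin{lem}\label{occupation}
There is an absolute constant $C_2$ such that for every $x\in I_R$ and every open interval $J$ of length $2r$,
$$\sum_{y\in J}G_{I_R}(x,y)\le\frac{C_2}{\sqrt{h(r)h(R)}}.$$
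\end{lem}
\begin{proof}
Run the walk at the times of a Poisson process of rate one, and add an independent Brownian motion multiplied by $\eps$. We obtain a symmetric L\'evy process $X^\eps$ which is not compound Poisson. Let $V$ be the renewal function of its ladder height process, normalized as in \cite{GR}. By \cite[Proposition 3.5]{GR}, $V^2(r)$ is comparable, with absolute constants, to the mean exit time of $X^\eps$ from $(-r,r)$. Pruitt's estimate for $X^\eps$ then gives $V^2(r)\le c/h(r)$ with an absolute constant $c$ (see also \cite[Section 2]{BGR}).

Let $\tau$ be the exit time of $X^\eps$ from $(-R,\infty)$. By \cite[Theorem VI.20]{Be} and the subadditivity of $V$,
\begin{align*}
E^x\int_0^\tau\ind_J(X^\eps_t)\,dt&=\int_{[0,x+R]}V(dz)\int_{[0,\infty)}V(dy)\,\ind_J(x+y-z)\\
&\le V(2R)V(2r)\le4V(R)V(r).
\end{align*}
We let $\eps\to0$ and apply Fatou's lemma.
\end{proof}

\begin{thm}\label{general}
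Let $p$ be symmetric and non-increasing on $\{1,2,\dots\}$, and put
$$\Lambda=\limsup_{x\to\infty}\frac{x^2P(|S_1|>x)}{E[S_1^2;\,|S_1|\le x]}.$$

A) If $\Lambda<\infty$, then $\liminf r_m/m>0$ a.s. Otherwise $\liminf r_m/m=0$ a.s.

B) If $\Lambda=0$, then $r_m/m\to1/2$ a.s. Otherwise $\liminf r_m/m<1/2$ a.s.
\end{thm}
\begin{proof}
Since $p(0)\ge1/2$, the sequence $p$ is symmetric and unimodal. Such sequences are mixtures of indicators of centred intervals, so their class is closed under convolution. It is also closed under multiplication by $\ind_{I_R}$. Hence $p_n$ and $G_{I_R}(0,\cdot)$ are symmetric and unimodal.

{\em Sufficiency in A).}
If $\Lambda<\infty$, then $h'(x)\le-\beta h(x)/x$ for some $\beta>0$ and a.e. large $x$. Thus $x^\beta h(x)$ is eventually non-increasing. Fix $\delta\in(0,1)$ with $C_2\delta^{\beta/2}\le1/(2C_1)$. By Lemma \ref{occupation} and (\ref{pruitt}), for large $R$,
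$$\sum_{\delta R\le|y|<R}G_{I_R}(0,y)\ge\frac1{2C_1h(R)}.$$
The sum has at most $2R$ terms, so unimodality gives
\begin{equation}\label{lowerG}
G_{I_R}(0,z)\ge\frac1{4C_1R\,h(R)},\qquad|z|\le\delta R.
\end{equation}
Take $R=m/(16C_1(C_1+1))$, $|z|\le\delta R$ and $f=G_{I_R}(\cdot,z)=G_{I_R}(z,\cdot)$. By (\ref{equation}) and Dynkin's formula,
\begin{equation}\label{lowerU}
u_m(z)=E^zu_m(S_{\tau_{I_R}})+mf(0)-\tP_m(f)\ge mf(0)-\tP_m(f).
\end{equation}
We have $A_m(f)\le C_1/h(R)$ by (\ref{pruitt}), and $\|f\|_\infty\le c\,h(R)^{-1/2}$ by Lemma \ref{occupation} with $r=1$. Lemma \ref{conc} with $\eps=1/2$ and $\lambda=1/h(R)$ shows that $\tP_m(f)\le2(C_1+1)/h(R)$, outside an event of probability at most $2\exp(-cm^{\beta/2})$. On the other hand $mf(0)\ge4(C_1+1)/h(R)$ by (\ref{lowerG}). By (\ref{lowerU}) and the Borel--Cantelli lemma, almost surely for large $m$ we have $u_m(z)>0$ for all $|z|\le\delta R$. Hence $r_m\ge\delta R$.

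{\em Necessity in A).}
If $A$ has at most $m$ points, then unimodality and Esseen's concentration inequality \cite{Es} give
$$P^x(S_n\in A)\le P(|S_n|\le m)\le c\,(nh(m))^{-1/2}.$$
As in Lemma \ref{time}, this implies $E^0\tau_A\le c/h(m)$. Therefore $\sum_zu_m(z)\le cm/h(m)$.

Fix a smooth function $0\le\varphi\le1$, supported in $(0,1)$ and equal to $1$ on $[1/2,3/4]$. For positive integers $r$ and $N$ put $f=\varphi(\cdot/r)$ and $m=Nr$. We use Taylor's formula for the steps not exceeding $r$ and the monotonicity of $p$ for the remaining ones. Since $K(r)\ge\frac23rp(r)$, we get
$$p*f-f\le cK(r)+rp(r)\le cK(r).$$
As $f(0)=0$, formula (\ref{equation}) yields
$$\tP_m(f)=\sum_zu_m(z)(p*f-f)(z)\le\frac{cmK(r)}{h(m)}\le cN^3r\,\frac{K(r)}{h(r)}.$$
Suppose that $\liminf r_m/m>0$ with positive probability. Then for some $N$, with positive probability, $r_{Nr}\ge r$ and hence $A_m(f)\ge r/5$ for all large $r$. By Lemma \ref{conc}, almost surely $A_m(f)\le2\tP_m(f)+r/10$ for all large $r$. Thus $K(r)\ge cN^{-3}h(r)$ for all large integers $r$, and so $\Lambda<\infty$.

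{\em Part B).}
If $\Lambda=0$, the walk is in the domain of attraction of the normal law (see \cite{Fe}), and Theorem \ref{ball} applies with $\alpha=2$.

Conversely, note that $2r_m-1\le m$, and suppose that $r_m/m\to1/2$ with positive probability. We work on this event and take $f=\ind_{\{|z|>m\}}$. Then $A_m(f)\le m-2r_m+1=o(m)$. By Lemma \ref{conc} with $\eps=1/2$ and $\lambda=\sqrt m$, also $\tP_m(f)=o(m)$ almost surely. For large $m$ and $m/2\le k<m$ we have $I_{m/5}\subset A_k$. By (\ref{GP}) and (\ref{pruitt}), for $z>m$ with $z\notin A_m$,
$$P_{A_k}(0,z)\ge\sum_yG_{I_{m/5}}(0,y)\,p(z-y)\ge\frac{c\,p(z+m)}{h(m)}.$$
At most $m$ sites $z>m$ belong to $A_m$, and $p$ is non-increasing. Summing over $z$ and $k$ we obtain
$$\tP_m(f)\ge\frac{cm}{h(m)}\sum_{z>3m}p(z)\ge cm\,\frac{L(3m)}{h(3m)}.$$
Hence $L(3m)/h(3m)\to0$. By the monotonicity of $L$ and the doubling property of $h$, we have $L(x)/h(x)\to0$ as $x\to\infty$, that is, $\Lambda=0$.
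\end{proof}

\end{document}
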